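\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{{\rm d}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\He}{H_{\rm even}}
\newcommand{\Ho}{H_{\rm odd}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Pf}{Pf}
\def\vev#1{\left\langle #1 \right\rangle}

\title{Degenerate Vacua of Super Landau-Ginzburg Models\\ and Mirror Symmetry for Toric Supermanifolds}
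\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study topological super Landau-Ginzburg models at arbitrary isolated critical points. The BRST cohomology is finite dimensional if and only if the Hessian in the odd directions is invertible. If this Hessian has corank $c>0$, the dimension at ghost number $j$ grows as $j^{c-1}$. We find the correlation functions in every genus in which they have a limit. We then complete the Aganagic-Vafa mirror of an abelian gauged linear sigma model (GLSM), with compact bosonic quotient and arbitrary odd charges, to a model on a smooth Calabi-Yau supermanifold. We prove that its sphere correlators equal the GLSM instanton sums without twisted masses, which is false before the completion. We also derive Zou's conjectured Landau-Ginzburg point and its R-charges for the massive A-twisted correlators of all genera, and correct the conjecture when there are several odd fields.
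\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Sigma models with Grassmann odd target directions were related to sigma models on ordinary hypersurfaces and complete intersections in \cite{Sethi,Schwarz}. Their GLSM description \cite{SS} extends that of \cite{Witten}, and its A-twisted correlators were computed by localization in \cite{GZ}. Aganagic and Vafa \cite{AV} proposed a mirror of Hori-Vafa type \cite{HV}, a Landau-Ginzburg (LG) model with a pair of odd fields for each odd direction. Its periods were studied in \cite{AV,GKKN}. The phases of models with supergauge group have recently been analyzed in \cite{ELT}.

Zou \cite{Zou} added two things to this picture. The first is a conjecture for the non-geometric phase. For $\PP^{4|1}$ it says that the region $r\ll0$ is the orbifold $\CC^5/\ZZ_5$, with no superpotential and with R-charges $\frac25$. The second is a description of the chiral ring of a super LG model, with a formula for its genus $g$ correlators, which was used to test the mirror proposal.

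That formula requires both the even and the odd Hessian to be invertible, and the test only sees vacua at finite values of the mirror fields. These restrictions matter. For generic K\"ahler parameter the mirror of $\PP^{4|1}$ has no such vacuum, although the Yukawa coupling is nonzero. If the odd field has charge $2$, $3$ or $4$ instead of $5$, there are such vacua, but the sum over them differs from the instanton sum.

The main results of this paper remove these restrictions and derive the LG point.
\begin{itemize}
\item \emph{Super LG models} (Theorems~\ref{thm:brst} and~\ref{thm:corr}). At an isolated critical point, the chiral ring of \cite{Zou} is the whole BRST cohomology exactly when the odd Hessian is invertible. Otherwise there are operators at every ghost number, and we find their growth rate. The correlators of genus $0$ and $1$ always have a limit at a degenerate point. Those of higher genus have one exactly in the invertible case.
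\item \emph{Mirror symmetry} (Theorem~\ref{thm:mirror}). If the even charges lie in an open half-space, the mirror extends to a smooth supermanifold with nowhere vanishing Berezinian and, for generic K\"ahler parameters, compact critical locus. Its sphere correlators equal the massless instanton sums in every ultraviolet phase. No Calabi-Yau, nef, reflexivity or transversality condition is imposed on the GLSM.
\item \emph{The LG point} (Theorem~\ref{thm:lg}). With generic twisted masses, the correlators of all genera approach those of explicit orbifolds. This gives the R-charge rule of \cite{Zou} without using an equivalent hypersurface. It also shows that the orbifold proposed there for two odd fields has to be changed.
\end{itemize}
Throughout, correlation functions are defined by the localization formulas recalled below. The theorems concern these correlators and the BRST complex, and not the untwisted field theories.

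We use several ideas from the bosonic literature. Sums over Coulomb vacua appear in \cite{MeP,NS,CCP}, and Proposition~\ref{prop:vacua} is a known type of statement that we prove in the form we need. Givental's mirror theorem \cite{Givental} treats non-negative toric complete intersections. The closest antecedent of Theorem~\ref{thm:mirror} is the toric residue mirror theorem for Calabi-Yau hypersurfaces and complete intersections, conjectured in \cite{BM} after \cite{MP} and proved in \cite{SV,Borisov,Karu}. In that setting our identity of series is a version of theirs, and our summation follows the strategy of \cite{SV}. The completion generalizes the change of variables made for hypersurfaces in \cite{HV}. The proof of Theorem~\ref{thm:brst} adapts the idea of the mapping theorem of \cite{FH} and the rank varieties of \cite{AAH}.

Section~\ref{sec:lg} treats the LG point, starting from $\PP^{4|1}$. Section~\ref{sec:mirror} studies general super LG models and then constructs the completed mirror. The longer proofs are in Appendices~\ref{app:brst} and~\ref{app:mirror}.

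\section{The LG Point from Correlation Functions}
\label{sec:lg}

\subsection{The model \texorpdfstring{$\PP^{4|1}$}{P(4|1)}}
\label{sec:example}

Take a $U(1)$ GLSM with five even fields of charge $1$, one odd field of charge $d$, and no superpotential. The main example is $d=5$. With twisted masses $m_i$ and $m_0$, set
\[
L_i=\sigma+m_i,\qquad L_0=-d\sigma+m_0,\qquad |q|=e^{-r}.
\]
The one-loop determinant of an odd field is the inverse of that of an even field \cite{GZ}. Up to an overall sign and a sign absorbed in $q$, the integrand for $\vev{f(\sigma)}$ at flux $\ell$ is
\[
q^\ell f(\sigma)\,L_0^{d\ell+1}\prod_{i=1}^5L_i^{-\ell-1}\,\dd\sigma .
\]
For $r\gg0$ we take the residues at $L_i=0$, and for $r\ll0$ minus the residue at $L_0=0$. When $d=5$ and $m=0$, the two sums over $\ell$ are the expansions at $q=0$ and $q=\infty$ of
\begin{equation}
\label{eq:yukawa}
\vev{\sigma^3}=\frac{-5}{1+5^5q}\,.
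\end{equation}

To see the field content at $r\ll0$, keep $d=5$ and take generic masses. As shown below, the genus $g$ partition function is $Z_g=\sum H^{g-1}$, summed over the roots of $\prod_iL_i=qL_0^5$, where
\[
H=L_0^{-2}\Big(25\prod_iL_i+L_0\sum_i\prod_{j\ne i}L_j\Big).
\]
As $q\to\infty$, all five roots have $L_0\to0$ and $L_i\to\lambda_i=m_i+m_0/5$. Hence $H\sim25\,q^{2/5}\prod_i\lambda_i^{3/5}$, with each choice of the fifth root occurring once. If $5$ divides $2g-2$, then
\begin{equation}
\label{eq:quinticlg}
\lim_{q\to\infty}q^{-(2g-2)/5}Z_g=5^{2g-1}\prod_{i=1}^5\lambda_i^{(g-1)(1-\frac25)} ,
\end{equation}
and otherwise the limit is zero.

A free even field of R-charge $R$ and mass $\lambda$ contributes $\lambda^{(g-1)(1-R)}$. Fifth roots of the canonical bundle exist exactly when $5$ divides $2g-2$, and then there are $5^{2g}$ of them, each with $5$ automorphisms. So \eqref{eq:quinticlg} is the twisted partition function of $\CC^5/\ZZ_5$ with R-charges $\frac25$, including its normalization and selection rule.

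\subsection{R-charges in general}
\label{sec:general}

Consider gauge group $U(1)^k$, with $N$ even fields of charges $Q_i\in\ZZ^k$ and $n$ odd fields of charges $\tilde Q_\mu\in\ZZ^k$, where $N+n>k$. The indices $a,b$ run over all fields. Put
\[
\rho_i=Q_i,\qquad \rho_\mu=-\tilde Q_\mu,\qquad L_a=\rho_a\cdot\sigma+m_a,\qquad c_1=\sum_a\rho_a .
\]
We make two standing assumptions on the GLSM.
\begin{enumerate}
\item The $\rho_a$ generate $\ZZ^k$, so that the gauge group acts faithfully.
\item The $Q_i$ lie in an open half-space, so that the bosonic quotient is compact.
\end{enumerate}

A \emph{phase} $\fc$ is an open chamber of the secondary fan of the $\rho_a$. It is a convex cone. If the cone generated by some of the $\rho_a$ meets $\fc$, then these charges span $\RR^k$ and their cone contains $\fc$. We call $\fc$ \emph{ultraviolet} if its closure contains $c_1$. Such a phase always exists, and in a Calabi-Yau model ($c_1=0$) every phase is ultraviolet. We say that $q\in(\CC^*)^k$ is \emph{deep} in $\fc$ if $r=-\log|q|$ is far from the complement of $\fc$.

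Let $\cB$ be the collection of $k$-element sets $I$ whose charges generate a cone containing $\fc$. For $I\in\cB$, let $D_I=|\det\rho_I|$, and let $\sigma_I$ solve $L_a=0$ for $a\in I$. The instanton sum is \cite{MP,CCP,BZ,GZ}
\begin{equation}
\label{eq:A}
\vev{f}_A=\sum_{\ell\in\ZZ^k}q^\ell A_\ell(m),\qquad
A_\ell(m)=\sum_{I\in\cB}\Res_{\sigma_I}\frac{f(\sigma)\prod_\mu L_\mu^2}{\prod_aL_a^{\rho_a\cdot\ell+1}}\,.
\end{equation}
Here $f$ is a polynomial, and $\Res_{\sigma_I}$ is $D_I^{-1}$ times the coefficient of $\prod_{a\in I}L_a^{-1}$ in the coordinates $(L_a)_{a\in I}$. Poles of odd fields come from commuting one-form zero modes of charge $-\tilde Q_\mu$, which is why $\rho_\mu$ enters the Jeffrey-Kirwan prescription.

In \eqref{eq:A} the masses are \emph{generic}, meaning that they avoid finitely many hyperplanes. In particular, the $L_a$ that vanish at any given point have linearly independent charges. The massless theory is obtained by setting $m=0$ in $A_\ell(m)$, which is a polynomial for the following reason. A pole requires $\rho_i\cdot\ell\ge0$ or $\rho_\mu\cdot\ell\ge2$. If $w$ is positive on all $Q_i$, then $w$ plus a large multiple of $\ell$ is positive on the charges of all poles. So the toric orbifold with one homogeneous coordinate for each linear factor left in the denominator is compact. By the fixed point formula, $A_\ell(m)$ is an equivariant integral over it.

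The vacuum equations and the handle operator are
\begin{gather}
\prod_aL_a^{\rho_a}=q,\qquad L_a\neq0, \label{eq:vac}\\
H=\frac{\prod_aL_a}{\prod_\mu L_\mu^2}\,\det\Big(\sum_a\frac{\rho_a\rho_a^T}{L_a}\Big)
=\frac{1}{\prod_\mu L_\mu^2}\sum_{|J|=k}(\det\rho_J)^2\prod_{a\notin J}L_a , \label{eq:H}
\end{gather}
where the last equality is the Cauchy-Binet formula. For $I\in\cB$, let $(\ell^a)_{a\in I}$ be the basis of $\QQ^k$ dual to $(\rho_a)_{a\in I}$. Let $\Gamma_I\subset U(1)^I$ be the group of $\gamma$ with $\prod_{a\in I}\gamma_a^{\rho_a\cdot\ell}=1$ for all $\ell\in\ZZ^k$. It has order $D_I$.

\begin{proposition}
\label{prop:vacua}
Fix generic masses and let $q$ go deep into an ultraviolet phase. The solutions of \eqref{eq:vac} are then simple and are labeled by pairs $I\in\cB$, $\gamma\in\Gamma_I$. The solution $(I,\gamma)$ tends to $\sigma_I$ and satisfies
\begin{equation}
\label{eq:cluster}
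L_a=\gamma_a\,q^{\ell^a}\prod_{b\notin I}L_b^{-\rho_b\cdot\ell^a},\qquad a\in I,
\end{equation}
for chosen branches of $\log q$ and $\log L_b$. The series \eqref{eq:A} converges absolutely to $\sum f/H$, summed over these solutions.
\end{proposition}

The proof is in Appendix~\ref{app:vacua}. Polynomials separate the vacua, so the sphere correlators define a semisimple Frobenius algebra. Gluing then gives
\begin{equation}
\label{eq:Ag}
\vev{f}_{A,g}=\sum_{\rm vacua}fH^{g-1}.
\end{equation}

We attach an orbifold to each $I\in\cB$. Its group $G_I\subset U(1)^k$ is the stabilizer of the fields in $I$, and has order $D_I$. Its fields are the $b\notin I$, with masses $\lambda_b=L_b(\sigma_I)$. Its R-charges are
\begin{equation}
\label{eq:R}
R_i=Q_i\cdot\delta_I,\qquad R_\mu=\tilde Q_\mu\cdot\delta_I,\qquad \delta_I=-2\sum_{\mu\in I}\ell^\mu .
\end{equation}
This is the unique assignment linear in the gauge charges that gives $0$ to the even fields in $I$ and $2$ to the odd fields in $I$.

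\begin{theorem}
\label{thm:lg}
In the limit of Proposition~\ref{prop:vacua}, fix $I\in\cB$, a genus $g$ and integers $p_a\geq0$ for $a\in I$. Set $\ell=(g-1)\delta_I+\sum_{a\in I}p_a\ell^a$. If $\ell\in\ZZ^k$, the vacua near $\sigma_I$ contribute
\begin{equation}
\label{eq:orb}
q^\ell\Big(D_I^{2g-1}\prod_{i\notin I}\lambda_i^{-(Q_i\cdot\ell+1-g)}\prod_{\mu\notin I}\lambda_\mu^{\tilde Q_\mu\cdot\ell+1-g}+o(1)\Big)
\end{equation}
to $\vev{\prod_{a\in I}L_a^{p_a}}_{A,g}$. Otherwise they contribute $o(|q^\ell|)$.
\end{theorem}

\begin{proof}
Only $J=I$ survives in the sum in \eqref{eq:H} at $\sigma_I$. Moreover $\rho_a\cdot\ell$ equals $p_a$ for even $a\in I$ and $p_a-2(g-1)$ for odd $a\in I$. So the vacuum $(I,\gamma)$ contributes
\[
\Big(D_I^2\prod_{i\notin I}\lambda_i\prod_{\mu\notin I}\lambda_\mu^{-1}\Big)^{g-1}\prod_{a\in I}L_a^{\rho_a\cdot\ell}\,(1+o(1)).
\]
By \eqref{eq:cluster}, the last product is $q^\ell\prod_{b\notin I}L_b^{-\rho_b\cdot\ell}\prod_{a\in I}\gamma_a^{\rho_a\cdot\ell}$. The sum of this character over $\Gamma_I$ is $D_I$ if $\ell\in\ZZ^k$, and zero otherwise.
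\end{proof}

The leading term of \eqref{eq:orb} is the correlator of the orbifold, with the $L_a$, $a\in I$, acting as twist fields. The factor $D_I^{2g-1}$ is the weighted number of twisted $G_I$-bundles, and the exponents are Riemann-Roch indices. Without insertions the exponent of $\lambda_b$ is $\pm(g-1)(1-R_b)$. The $\lambda_b$ are independent parameters, so the correlators determine the R-charges \eqref{eq:R}.

\subsection{Further examples}

\paragraph{Weighted projective superspaces.} Take $Q_i>0$ and one odd field of charge $\tilde Q=\sum_iQ_i$. For $r\ll0$ the only $I$ is the odd field. We obtain $\CC^N/\ZZ_{\tilde Q}$ with $R_i=2Q_i/\tilde Q$, as conjectured in \cite{Zou}.

\paragraph{Several odd fields.} In a $U(1)$ Calabi-Yau model with positive charges, each odd field gives one orbifold at $r\ll0$, with group $\ZZ_{\tilde Q_\mu}$. Consider $\PP^{2d-1|2}$ with two odd fields of charge $d>1$. Each of the two orbifolds has group $\ZZ_d$, $2d$ even fields with $R=2/d$, and one odd field with $R=2$. This odd field contributes like an even field with $R=0$, and its masses $\pm(m_\mu-m_\nu)$ are the tangent weights at the two fixed points of a $\PP^1$. These are the local data of a $\CC^{2d}/\ZZ_d$ fibration over $\PP^1$.

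A hybrid phase was anticipated in \cite{Zou}, but the orbifold $\CC^{2d}/(\ZZ_d\times\ZZ_d)$ with $R=2/d$ given there for this example does not reproduce the correlators. Its handle operator has degree $2d-4$ in the masses, whereas \eqref{eq:H} has degree $2d-3$.

\paragraph{Products.} For a product model, $I$ is a union of sets for the factors, and \eqref{eq:orb} factorizes. This gives the R-charges listed in \cite{Zou} in all four phases of a product of two Calabi-Yau weighted projective superspaces.

\section{Mirror Symmetry}
\label{sec:mirror}

The mirror of \cite{AV} has even fields $x_i=e^{-Y_i}$ and $x_\mu=e^{-X_\mu}$, and odd fields $\eta_\mu,\chi_\mu$. After the Lagrange multipliers are removed, the even fields lie on the torus
\[
T_q=\Big\{x\in(\CC^*)^{N+n}:\ \prod_ax_a^{\rho_a}=q\Big\},\qquad s=\dim T_q=N+n-k .
\]
The superpotential and the measure are
\begin{equation}
\label{eq:AV}
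W=\sum_a(x_a-m_a\log x_a)+\sum_\mu x_\mu\eta_\mu\chi_\mu,\qquad \omega\prod_\mu\dd\eta_\mu\dd\chi_\mu ,
\end{equation}
where $\omega$ is the invariant volume form. To normalize it, take a basis $v^1,\dots,v^s$ of
\[
\Lambda=\Big\{v\in\ZZ^{N+n}:\ \sum_av_a\rho_a=0\Big\},
\]
and let $\omega$ be dual to the vector fields $\partial_j=\sum_av^j_ax_a\,\partial/\partial x_a$.

The critical point equations are $\sum_av^j_a(x_a-m_a)=0$. They say that $x_a=L_a(\sigma)$ for a solution $\sigma$ of \eqref{eq:vac}. Complementary minors of $(v^j_a)$ and $(\rho_a)$ agree up to sign, so the Cauchy-Binet formula gives the determinants of the even and odd Hessians as
\begin{equation}
\label{eq:hess}
\He=\sum_{|J|=k}(\det\rho_J)^2\prod_{a\notin J}x_a,\qquad \Ho=\prod_\mu x_\mu^2 .
\end{equation}
Thus $\He/\Ho=H$. The formula of \cite{Zou}, which extends that of \cite{Vafa}, is
\begin{equation}
\label{eq:zou}
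\vev{\cO}_g=\sum_{\dd W=0}\cO\,\Big(\frac{\He}{\Ho}\Big)^{g-1}.
\end{equation}
For generic masses it agrees with \eqref{eq:Ag}. This is the computation of \cite{Zou} with masses added.

At $m=0$ the agreement fails. In the model of Section~\ref{sec:example}, the critical points satisfy $\sigma^{5-d}=(-d)^dq$, and $H=(d-5)\sigma^3/d$. For $d=5$ and generic $q$ there are none, in conflict with \eqref{eq:yukawa}. For $d=2,3,4$,
\begin{equation}
\label{eq:mismatch}
\sum_{\dd W=0}\frac{\sigma^{d-2}}{H}=\frac{(-d)^{1-d}}{q},\qquad\text{but}\qquad\vev{\sigma^{d-2}}_A=0 .
\end{equation}
The second equality holds because the degree would require flux $-1$, where the even fields give no pole. The missing vacua have left $T_q$ as $m\to0$, and they are in general degenerate. So we first study degenerate critical points.

\subsection{Local operators of super Landau-Ginzburg models}
\label{sec:brst}

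Let $z^1,\dots,z^s$ be even fields and $\theta^1,\dots,\theta^h$ odd fields. Let $A=\CC\{z\}[\theta]$ be the ring of holomorphic germs at the origin. Take an even superpotential
\[
W=W_0(z)+\tfrac12W_{\alpha\beta}(z)\theta^\alpha\theta^\beta+O(\theta^4),\qquad \dd W_0(0)=0 .
\]
In the B-twist each antichiral scalar forms a BRST doublet with one of its two scalar partners. The other partner has parity opposite to the field, and transforms into a derivative of $W$. So the local operators are computed by the complex
\[
K=A[\xi_1,\dots,\xi_s,u_1,\dots,u_h],\qquad \delta A=0,\quad \delta\xi_i=\partial_iW,\quad \delta u_\alpha=\partial_\alpha W ,
\]
with $\xi_i$ odd and $u_\alpha$ even. We call the degree in $(\xi,u)$ the ghost number, and write $\cH_j$ for the cohomology at ghost number $j$. The chiral ring of \cite{Zou} is $\cH_0=A/(\partial_iW,\partial_\alpha W)$. Put
\[
\cJ=\CC\{z\}/(\partial_iW_0),\qquad c=\dim\ker W_{\alpha\beta}(0).
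\]

\begin{theorem}
\label{thm:brst}
\begin{enumerate}
\item[(a)] At any critical point, $\cH_j$ vanishes for all large $j$ if and only if $c=0$. In that case $\cH_\bullet$ is the BRST cohomology of the bosonic model $W_0$.
\item[(b)] Suppose that the critical point of $W_0$ is isolated. If $c=0$, then $\cH_0=\cJ$ and $\cH_j=0$ for $j>0$. If $c>0$, then $\cH_j\ne0$ for every $j\geq0$, and for large $j$ its dimension is a polynomial in $j$ of degree exactly $c-1$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:brst}. An even field without a mass term can have a finite spectrum because of an interaction such as $z^3$. The theorem says that no interaction does this for an odd field. For example, $W=z^3+z\theta^1\theta^2$ has a finite dimensional chiral ring, but $\dim\cH_j$ grows linearly.

\subsection{Correlation functions}
\label{sec:corr}

Assume that $h$ is even, since otherwise $\Ho$ vanishes identically. Regard $\He=\det(\partial_i\partial_jW_0)$ and $\Ho=\det W_{\alpha\beta}$ as functions of $z$, and write $\cO_0=\cO|_{\theta=0}$. Call a small deformation of $W$ \emph{nondegenerate} if $\He\Ho\neq0$ at all its critical points near the origin. Formula \eqref{eq:zou} applies to such deformations.

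\begin{theorem}
\label{thm:corr}
Let $W_0$ have an isolated critical point.
\begin{enumerate}
\item[(a)] If $g\le1$ or $c=0$, then as a nondegenerate deformation is removed, \eqref{eq:zou} tends to the Grothendieck residue
\begin{equation}
\label{eq:res}
\vev{\cO}_g=\Res\left[\frac{\cO_0\,\He^{\,g}\,\Ho^{\,1-g}\,\dd^sz}{\partial_1W_0\cdots\partial_sW_0}\right].
\end{equation}
\item[(b)] The quotient of $\cH_0$ by the null vectors of $\vev{\cO\cO'}_0$ is the Frobenius algebra $\cJ/\Ann(\Ho)$.
\item[(c)] If $g\ge2$ and $c>0$, then $\vev{1}_g$ is unbounded on arbitrarily small nondegenerate deformations.
\end{enumerate}
\end{theorem}

\begin{proof}
We use three properties of the residue \cite[Chapter 5]{GH}. At a Morse point it is the numerator divided by $\He$. The sum of nearby residues is continuous under deformations. Finally, it defines a nondegenerate pairing on $\cJ$.

Under the hypothesis of (a) the numerator of \eqref{eq:res} is holomorphic, so the first two properties give (a). By the third, $\cO$ is null exactly when $\cO_0\Ho=0$ in $\cJ$. This gives (b).

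For (c), deform $W_0$ to a Morse function with critical points $p_1,p_2,\dots$ near the origin. Subtract the small constant $W_{\alpha\beta}(p_1)-W_{\alpha\beta}(0)$ from $W_{\alpha\beta}$. The odd Hessian is now singular at $p_1$. By polynomial interpolation, arbitrarily small further deformations change the odd Hessians at the critical points independently. Make them invertible at $p_2,p_3,\dots$ and keep those fixed. Then let the one at $p_1$ approach its singular value through invertible skew matrices. The term of $p_1$ in \eqref{eq:zou} diverges, and the other terms stay constant.
\end{proof}

The sphere formula has a global form. Consider a split supermanifold with body $Y$, and write its holomorphic Berezinian locally as $w(z)\,\dd^sz\,\dd^h\theta$. Then
\[
\Omega=w\,\Pf(W_{\alpha\beta})\,\dd^sz
\]
is a global holomorphic top form on $Y$, which may have zeros. At $g=0$, \eqref{eq:res} is the residue of $\cO_0\Omega^2$ with respect to $\dd W_0$. For a compact critical locus of any dimension, we use its extension as a virtual residue \cite{CL}:
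\begin{equation}
\label{eq:B}
\vev{\cO}_B=\kappa_s\int_{\partial V}\cO_0\,\Omega\wedge\Omega\big(\zeta\wedge(\bar\partial\zeta)^{s-1}\big).
\end{equation}
Here $V$ is a relatively compact neighborhood of the critical locus, and $\zeta$ is a smooth $(1,0)$ vector field with $\zeta(W_0)=1$ near $\partial V$. The integrand represents the image of $\cO_0\Omega^2$ under the connecting maps of the Koszul complex of $\dd W_0$, so the result does not depend on $\zeta$ or $V$. The constant $\kappa_s$ is fixed so that isolated critical points contribute their Grothendieck residues.

\subsection{The completed mirror}
\label{sec:completion}

Set $m=0$. By the first standing assumption we can choose a base point of $T_q$ that is monomial in $q$. This identifies every $T_q$ with $\Lambda\otimes\CC^*$. Choose any smooth fan with support
\[
C=\{v\in\Lambda\otimes\RR:\ v_a\ge0\text{ for all }a\},
\]
and let $Y\supset T_q$ be its toric manifold. A ray with primitive generator $v$ gives a boundary divisor $E_v$, along which $x_a$ vanishes to order $v_a$ and $\omega$ has a simple pole.

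The odd fields can absorb all these poles. By the second standing assumption, there is no positive relation among the even charges alone. So for each ray we can choose an odd index $\mu(v)$ with $v_{\mu(v)}\ge1$. Let $t_\mu$ be a local equation of $\sum_{\mu(v)=\mu}E_v$. Define $\cY$ to be the split supermanifold over $Y$ with local odd coordinates
\[
\eta'_\mu=t_\mu\eta_\mu,\qquad\chi_\mu .
\]
Since $\dd\eta_\mu=t_\mu\dd\eta'_\mu$, the data \eqref{eq:AV} become
\begin{equation}
\label{eq:completed}
W=\sum_ax_a+\sum_\mu\frac{x_\mu}{t_\mu}\,\eta'_\mu\chi_\mu,\qquad
\Big(\prod_\mu t_\mu\Big)\omega\prod_\mu\dd\eta'_\mu\dd\chi_\mu .
\end{equation}
In particular $\Omega=\pm\big(\prod_\mu x_\mu\big)\omega$. To map operators, choose $k$ fields with independent charges and solve $L_a(\sigma)=x_a$ for these fields. This makes $\sigma$, and hence $f(\sigma)$, holomorphic on $Y$.

\begin{theorem}
\label{thm:mirror}
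Under the two standing assumptions, the following hold for all the choices above.
\begin{enumerate}
\item[(a)] The superpotential is holomorphic on the smooth supermanifold $\cY$, and the Berezinian is holomorphic and nowhere zero.
\item[(b)] The critical locus is compact for $q$ in a Zariski open set $U$ that contains every $q$ deep in an ultraviolet phase.
\item[(c)] For each polynomial $f$, the correlator $\vev{f}_B$ is a rational function of $q$, regular on $U$. Deep in every ultraviolet phase the massless instanton sum converges, and
\[
\vev{f}_B=\sum_{\ell\in\ZZ^k}q^\ell A_\ell(0).
\]
\end{enumerate}
\end{theorem}

Part (a) follows from \eqref{eq:completed}, because $t_\mu$ divides $x_\mu$ and $\prod_\mu t_\mu$ has a simple zero on each boundary divisor. The other parts are proved in Appendix~\ref{app:mirror}.

For a Calabi-Yau model, the instanton sums of all phases, including the LG point, are therefore expansions of one mirror correlator. In general the restriction to ultraviolet phases is necessary. For $d=6$ in Section~\ref{sec:example}, the sum for $\vev{\sigma^3}$ is $0$ in the ultraviolet phase $r\ll0$, and $-6$ in the other phase.

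\paragraph{Chiral ring relations.} By (c), the two models define the same trace on $\CC[\sigma]$. Its quotients by null vectors are thus the same Frobenius algebra, which need not be semisimple. For $\PP^{4|1}$ it is $\CC[\sigma]/(\sigma^4)$.

\paragraph{Correlation functions.} For the model of Section~\ref{sec:example} we can check the theorem directly. With the vector field $\zeta$ of Appendix~\ref{app:final}, the integral \eqref{eq:B} pulls back along the cover $x_i=z_i^d$, $x_0=q^{-1/d}\prod_iz_i$, of degree $d^4$. The form $\Omega$ becomes $\pm d^4q^{-1/d}\dd^5z$. So
\[
\vev{f}_B=d^4q^{-2/d}\sum\Res\left[\frac{f(-x_0/d)\,\dd^5z}{\partial_1W_0\cdots\partial_5W_0}\right],\qquad
W_0=\sum_iz_i^d+q^{-1/d}\prod_iz_i ,
\]
summed over the critical points in $\CC^5$. This is the superpotential of \cite{HV}. For $d=2$ and $f=1$, the origin contributes $2^4q^{-1}/2^5=1/(2q)$, which cancels the term $-1/(2q)$ in \eqref{eq:mismatch}. For $d=5$, expansion in $q^{-1/5}$ shows that the residue of $\prod_iz_i^3$ is $(5^5+q^{-1})^{-1}$. This gives \eqref{eq:yukawa}.

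\paragraph{Massless odd fields.} The odd Hessian in \eqref{eq:completed} is singular exactly on the divisors with $\sum_\mu v_\mu\ge2$. By Theorem~\ref{thm:brst}, the local operators have bounded ghost number exactly when the critical locus avoids these divisors. For $\PP^{4|1}$, a unimodular triangulation of the simplex of quintic monomials gives a fan without such divisors.

They cannot always be avoided. Take the Calabi-Yau model $\WW\PP^{2|1}$ with charges $(1,1,4\,|\,6)$. The ray $v=(0,0,3\,|\,2)$ is extremal in $C$, so it belongs to every fan. The divisor $E_v$ is a toric resolution of the $A_1$ singularity, and $W_0$ restricts to $x_1+x_2$ on it. Every such resolution contains a curve on which $x_1$ and $x_2$ vanish simply, and $x_1+x_2$ is critical at the point $x_2/x_1=-1$ of this curve. The normal derivative of $W_0$ vanishes there too, because $x_3$ and $x_0$ vanish to orders $3$ and $2$ along $E_v$. So all our completions of this mirror have a vacuum with massless odd fields, and Theorem~\ref{thm:mirror} holds nonetheless.

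\paragraph{Nonabelian groups.} For a compact connected gauge group with Weyl group $\mathsf W$, the vector multiplet contributes $|\mathsf W|^{-1}\prod_\alpha\alpha\cdot\sigma$ to the sphere integrand, up to a flux dependent sign \cite{CCP,BZ}. Massless odd fields whose charges are the roots $\alpha$ contribute
\[
\prod_\alpha(\alpha\cdot\sigma)^{1-\alpha\cdot\ell}=(-1)^{\sum_{\alpha>0}\alpha\cdot\ell}\prod_\alpha\alpha\cdot\sigma .
\]
This is the usual abelianization \cite{HV,KOUY,GS}, written with odd fields. Theorem~\ref{thm:mirror} allows such charges. It therefore computes the nonabelian sphere correlators as well, provided that the abelian model satisfies the standing assumptions and the Fayet-Iliopoulos parameter lies deep in one of its ultraviolet phases.

\section{Outlook}

Theorem~\ref{thm:mirror} concerns the operators generated by $\sigma$. The completed mirror can have other operators, and it would be useful to identify them in the GLSM. A related problem is to characterize the charges for which some completion has no massless odd fields at its vacua. One would also like to compare the boundary conditions of $\cY$ with those of the GLSM, and to treat supergauge groups \cite{ELT}. There the odd roots act as even fields of opposite charges, so our half-space assumption fails.

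\appendix

\section{BRST cohomology of super Landau-Ginzburg models}
\label{app:brst}

We prove Theorem~\ref{thm:brst}. The main step is the following lemma.

\begin{lemma}
\label{lem:key}
Let $B=\bigoplus_{j\ge0}B_j$ be a graded supercommutative $\CC$-algebra with an odd derivation $\delta$ of degree $-1$ and square zero. Suppose that an even element $u\in B_1$ satisfies $\delta u=\sum_\alpha b_\alpha\theta^\alpha$, with $\theta^\alpha\in B_0$ odd and $b_\alpha\in B_0$ even and nilpotent. Suppose that there is an algebra map $\epsilon:B\to\CC[t]$ with $\epsilon\delta=0$ and $\epsilon(u)=t$. Then $H_j(B)\ne0$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Assume that $H_j(B)=0$ for $j>j_0$. Then $\mathcal I=\delta B_{j_0+1}\oplus B_{>j_0}$ is a $\delta$-stable ideal with zero cohomology. Adjoin even variables $y^\alpha$ of degree one with $\delta y^\alpha=\theta^\alpha$. Filtering by the degree in $y$ shows that $\mathcal I[y]$ also has zero cohomology.

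The element $\hat u=u-\sum_\alpha b_\alpha y^\alpha$ is closed. Its summands commute and are nilpotent modulo $\mathcal I[y]$. So some power $\hat u^p$ lies in $\mathcal I[y]$, and is therefore exact.

Extend $\epsilon$ by $\epsilon(y^\alpha)=0$. We have $\epsilon(\theta^\alpha)=0$ because $\theta^\alpha$ is nilpotent, so $\epsilon$ still kills exact elements. But $\epsilon(\hat u^p)=t^p\neq0$, a contradiction.
\end{proof}

Write $e_\alpha=\partial_\alpha W$, and $e_v=\sum_\alpha v^\alpha e_\alpha$ for $v\in\CC^h$. If $v\in\ker W_{\alpha\beta}(0)$, then
\begin{equation}
\label{eq:ev}
e_v=\sum_\alpha b_\alpha\theta^\alpha,\qquad b_\alpha\text{ even and in the maximal ideal of }A .
\end{equation}
Otherwise $e_v$ is part of a system of odd coordinates.

\paragraph{Proof of (a).} Let $c=0$. The $e_\alpha$ are then odd coordinates, and generate the ideal $(\theta)$. The complex $A[u]$ with differential $\sum_\alpha e_\alpha\partial/\partial u_\alpha$ is the polynomial de Rham complex in $u$ over $\CC\{z\}$. Its cohomology is $\CC\{z\}$. Filtering $K$ by the degree in $\xi$ shows that setting $\theta=u=0$ is a quasi-isomorphism onto the Koszul complex of the $\partial_iW_0$. That complex vanishes above degree $s$.

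Let $c>0$, and suppose that the cohomology of $K$ is bounded. The $z^i$ are closed and form a regular sequence on $K$. By the long exact sequences for the successive quotients, the cohomology of $B=K/(z)K=\CC[\theta,\xi,u]$ is bounded too. Take $v\neq0$ in the kernel and put $u=\sum_\alpha v^\alpha u_\alpha$. The $b_\alpha$ of \eqref{eq:ev} are nilpotent in $B$. Let $\epsilon$ kill $\theta$ and $\xi$, and send the $u_\alpha$ to multiples of $t$ so that $\epsilon(u)=t$. Then $\epsilon\delta=0$ because the origin is critical. This contradicts Lemma~\ref{lem:key}.

\paragraph{Proof of (b).} The $\partial_iW_0$ now form a regular sequence, so the case $c=0$ follows from (a). For the case $c>0$ we first reduce to a finite dimensional module.

Filter $A[\xi]$ by powers of $(\theta)$. The associated graded complex has cohomology $\cJ[\theta]$, in degree zero. Hence $A[\xi]$ is quasi-isomorphic to
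\[
M=A/(\partial_iW),\qquad \dim M=2^h\dim\cJ,\qquad M/(\theta)M=\cJ .
\]
Filtering by the degree in $u$, we may replace $K$ by $M[u]$ with differential $\sum_\alpha e_\alpha\partial/\partial u_\alpha$. The graded dual of this complex is $P=M^*\otimes S$, where $S=\CC[t_1,\dots,t_h]$, with differential $\sum_\alpha t_\alpha e_\alpha^T$. Therefore $\dim\cH_j$ is the Hilbert function of the finitely generated graded $S$-module $H(P)$.

Next we find the support of this module. Consider a finitely generated differential module $P'$ over a Noetherian local ring, and an element $t$ of the maximal ideal that is not a zero divisor on $P'$. The long exact sequence for multiplication by $t$ and Nakayama's lemma show that $H(P')=0$ if and only if $H(P'/tP')=0$. Localize $P$ at $v$ and apply this to each $t_\alpha-v^\alpha$ in turn. We find
\[
v\in\operatorname{supp}H(P)\quad\Longleftrightarrow\quad \ker(e_v|_M)\neq e_vM .
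\]

If $v\notin\ker W_{\alpha\beta}(0)$, extend $e_v$ to a system of odd coordinates $\theta'$. By Nakayama's lemma, $M$ is generated over $\CC[\theta']$ by $\dim\cJ$ elements. Its dimension forces it to be free, so $\ker(e_v|_M)=e_vM$.

If $v\in\ker W_{\alpha\beta}(0)$, apply Lemma~\ref{lem:key} to $B=M[u]$ with a single variable $u$ and $\delta u=e_v$. The $b_\alpha$ are nilpotent because $M$ is local and finite dimensional, and $\epsilon$ extends the residue map $M\to\CC$. For all $j\ge1$ we have $H_j(B)=\ker(e_v|_M)/e_vM$. This quotient is therefore nonzero.

So the support of $H(P)$ is exactly the kernel of the odd Hessian. It has dimension $c$, and the Hilbert polynomial has degree $c-1$.

Finally, let $\mathcal E$ be the exterior algebra on $h$ generators, acting on $M$ by the $e_\alpha$. The complex $\mathcal E[u]$ is a free resolution of $\CC$, so $\cH_j={\rm Tor}^{\mathcal E}_j(M,\CC)$. Its dimension is the rank of the $j$th term of the minimal free resolution of $M$. If one term vanished, so would all later terms, which contradicts the growth just found. \qed

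\section{Proof of mirror symmetry in the general case}
\label{app:mirror}

We use the following observation twice.

\begin{lemma}
\label{lem:wall}
Let $r$ run through a sequence that goes arbitrarily deep into an ultraviolet phase $\fc$. Suppose that along it $r+\beta c_1=\sum_aw_a\rho_a$, with $\beta\ge0$, all $w_a\ge0$, and $w_a$ bounded for $a$ outside a fixed set $J$. Then the charges in $J$ span $\RR^k$, and their cone contains $\fc$.
\end{lemma}

\begin{proof}
Since $\fc+\beta c_1\subset\fc$, the point $r+\beta c_1$ is at least as deep as $r$. It stays within a bounded distance of the cone of $J$. So that cone meets $\fc$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:vacua}}
\label{app:vacua}

Fix $I\in\cB$ and use the coordinates $z_a=L_a$, $a\in I$. Choose a polydisc $|z_a|\le\varepsilon$ on which no other $L_b$ vanishes, and put
\[
g_a(z)=q^{\ell^a}\prod_{b\notin I}L_b^{-\rho_b\cdot\ell^a}.
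\]
Deep in $\fc$ each $r\cdot\ell^a$ is large, so $g_a\to0$ uniformly on the polydisc. For $\ell\in\ZZ^k$,
\begin{equation}
\label{eq:geom}
q^\ell\prod_aL_a^{-\rho_a\cdot\ell}=\prod_{a\in I}(g_a/z_a)^{\rho_a\cdot\ell}.
\end{equation}
So \eqref{eq:vac} holds if and only if $z_a=\gamma_ag_a(z)$ for some $\gamma\in\Gamma_I$. By Rouch\'e's theorem this system has exactly one solution for each $\gamma$, counted with multiplicity. Different $\gamma$ give different solutions, since $g_a\neq0$.

Let $\varphi=f\prod_\mu L_\mu^2/\prod_{b\notin I}L_b$, which is holomorphic on the polydisc. A flux contributes at $\sigma_I$ only if $\rho_a\cdot\ell\ge0$ for all $a\in I$. Averaging over $\Gamma_I$ selects the vectors $(\rho_a\cdot\ell)_{a\in I}$ among all integer vectors. By \eqref{eq:geom}, the terms of \eqref{eq:A} belonging to $I$ form absolutely convergent geometric series on $|z_a|=\varepsilon$, with sum
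\[
\frac1{D_I^2}\sum_{\gamma\in\Gamma_I}\oint\varphi\prod_{a\in I}\frac{\dd z_a}{2\pi i\,(z_a-\gamma_ag_a)}\,.
\]
At the solution,
\[
\frac{\partial(z_a-\gamma_ag_a)}{\partial z_{a'}}=z_a\frac{\partial\log(z_a/g_a)}{\partial z_{a'}}
=z_a\sum_b\frac{(\rho_b\cdot\ell^a)(\rho_b\cdot\ell^{a'})}{L_b}\,,
\]
where $b$ runs over all fields. The determinant is $D_I^{-2}\prod_{a\in I}z_a\cdot\det(\sum_b\rho_b\rho_b^T/L_b)$. So each $\gamma$ contributes $f/H$.

It remains to exclude other vacua. Take any sequence of vacua with $q$ going deep into $\fc$, and let $\tau=\max(1,\max_a|L_a|)$. Taking absolute values in \eqref{eq:vac} gives
\[
r+c_1\log\tau=\sum_a\rho_a\log(\tau/|L_a|).
\]
Pass to a subsequence on which every $L_a/\tau$ converges, and let $J$ be the set on which the limit is zero. Lemma~\ref{lem:wall} applies to $J$. If $\tau$ were unbounded, $\sigma/\tau$ would have a nonzero limit point annihilated by all charges in $J$. This is impossible, since they span. So a subsequence of $\sigma$ converges to a point at which $L_a=0$ for $a\in J$. By genericity these charges are independent, so $J\in\cB$ and the limit is $\sigma_J$. Hence all vacua eventually lie in the polydiscs above. \qed

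\subsection{Compactness}
\label{app:proper}

The functions $F_j=\sum_av^j_ax_a$ are holomorphic on $Y$. They are the derivatives of $W_0=\sum_ax_a$ along the holomorphic vector fields $\partial_j$, so they vanish on the critical locus. We show that $F=(F_j)$ is proper, using a nondegeneracy condition of the kind introduced in \cite{Kou}.

For $v\in\Lambda$ outside $C$, write $\min_av_a=-\kappa<0$, and let $S_v$ be the set on which the minimum is attained. Call $q$ \emph{singular} if, for some such $v$ and some $x\in T_q$, we have $\sum_{a\in S_v}v_a^jx_a=0$ for all $j$. Equivalently, there is a $\sigma$ with
\begin{equation}
\label{eq:sing}
\rho_a\cdot\sigma=x_a\quad(a\in S_v),\qquad\rho_a\cdot\sigma=0\quad(a\notin S_v).
\end{equation}
There are finitely many sets $S_v$, so the singular $q$ form a constructible set. Its Euclidean and Zariski closures agree. Let $U$ be the complement of this closure.

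First, $U$ contains the deep region of each ultraviolet phase. Otherwise there is a sequence of singular $q$ going arbitrarily deep, and we may take $v$ fixed along it. The rescaling $x_a\to t^{v_a}x_a$, $\sigma\to t^{-\kappa}\sigma$ preserves $T_q$ and \eqref{eq:sing}. So we may assume $\max_{a\in S_v}|x_a|=1$ and, on a subsequence, $\sigma\to\sigma_\infty\ne0$. We have
\[
r=-\sum_a\rho_a\log|x_a|,\qquad \kappa c_1=\sum_{a\notin S_v}(v_a+\kappa)\rho_a .
\]
The coefficients in the second sum are positive. Adding a large multiple of it to the first makes all coefficients non-negative. Those with $\rho_a\cdot\sigma_\infty\ne0$ stay bounded. By Lemma~\ref{lem:wall}, the charges that annihilate $\sigma_\infty$ span $\RR^k$, a contradiction.

Second, the map $(q,y)\mapsto(q,F)$ from $U\times Y$ to $U\times\CC^s$ is proper. By the valuative criterion, it suffices to show that a formal arc in the dense open set $U\times(\Lambda\otimes\CC^*)$ has a limit whenever its image has one. Write $x_a(t)=t^{v_a}(x_a^0+O(t))$ and $q(t)\to q_0\in U$. Then $v\in\Lambda$ and $x^0\in T_{q_0}$. If $v\notin C$, the coefficient of $t^{-\kappa}$ in each $F_j$ must vanish, so $q_0$ is singular. This is excluded. Hence $v$ lies in $C$, the support of the fan, and the arc has a limit in $Y$. This proves Theorem~\ref{thm:mirror}(b).

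\subsection{The massless limit}
\label{app:final}

Restore the masses, including in the operator map $L_a(\sigma)=x_a$, and put
\[
F^m_j=\sum_av^j_a(x_a-m_a),\qquad\zeta_m=\frac{\sum_j\overline{F^m_j}\,\partial_j}{\sum_j|F^m_j|^2}\,.
\]
For $q\in U$, let $B(q,m)$ be the integral \eqref{eq:B} with $\cO_0=f(\sigma)$, with $\zeta=\zeta_m$, and with $V$ containing the zeros of $F^m$. The integrand is the holomorphic form $f\big(\prod_\mu x_\mu^2\big)\omega$ times the pullback of the Bochner-Martinelli kernel by $F^m$. It is smooth and closed away from those zeros. By properness, $V$ can be kept fixed locally in $(q,m)$. So $B$ is continuous on $U\times\CC^{N+n}$. Since $\zeta_0(W_0)=1$, we have $B(q,0)=\vev{f}_B$.

On a boundary divisor $E_v$ the function $\sum_av_ax_a$ vanishes identically. So $F^m$ has no zero on $E_v$ when $\sum_av_am_a\ne0$, and we include these conditions in genericity. For general $(q,m)$, the zeros of $F^m$ are therefore simple and lie in $T_q$. Whenever this is so, the Bochner-Martinelli formula and \eqref{eq:hess} give
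\begin{equation}
\label{eq:Bsum}
B(q,m)=\sum_{\rm vacua}\frac fH .
\end{equation}
The right side is a rational function of $(q,m)$. It has a continuous extension to the smooth variety $U\times\CC^{N+n}$, so it has no poles there. Thus $B$ is a polynomial in $m$ whose coefficients are regular on $U$.

Choose finitely many generic masses $m^{(\nu)}$ and polynomials $P_\nu(m)$ that interpolate all polynomials up to the degree of $B$. Then
\[
B(q,m)=\sum_\nu P_\nu(m)\,B(q,m^{(\nu)}).
\]
For each generic $m$, Proposition~\ref{prop:vacua} and \eqref{eq:Bsum} give $B(q,m)=\sum_\ell q^\ell A_\ell(m)$ deep in the phase. Comparing Laurent coefficients gives
\[
A_\ell(m)=\sum_\nu P_\nu(m)\,A_\ell(m^{(\nu)})
\]
for generic $m$. Both sides are polynomials, so this also holds at $m=0$. The massless instanton sum is therefore a finite linear combination of series that converge absolutely on a common deep region. Its sum is $\sum_\nu P_\nu(0)B(q,m^{(\nu)})=B(q,0)$. This proves Theorem~\ref{thm:mirror}(c). \qed

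\end{document}
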